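\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbf I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Wass}{\mathcal W_2}
\allowdisplaybreaks

\begin{document}

\title{A Cubic Condition for Noisy Interference in\\ $m$-User Gaussian Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An outer bound is derived for $m$-user Gaussian interference channels with many weak cross links. It shows that Gaussian codebooks with single-user detection achieve the weighted sum-rate capacity exactly when the \emph{cubes} of the suitably normalized cross coefficients have a small sum, up to a logarithmic factor. The known noisy-interference condition requires a small sum of \emph{squares}. For the symmetric channel at a fixed total interference-to-noise ratio, the admissible cross gain grows from order $1/m$ to order $(m\log m)^{-2/3}$. The sum-rate capacity is thus obtained for channels whose interference is arbitrarily stronger than both the signal and the noise. The exponent three cannot be increased. The converse uses no genie. It rests on a dimension-free entropic Berry--Esseen inequality.
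\end{abstract}

\section{Introduction}

This paper continues the study of noisy interference for $m$ users begun by Shang, Kramer and Chen \cite[Theorem 4]{SKC08}. We determine which power of the cross coefficients governs the optimality of Gaussian codebooks with single-user detection.

In standard form, the $m$-user Gaussian interference channel (IC) is
\[
Y_i=X_i+W_i,\qquad W_i=Z_i+\sum_{j\ne i}a_{ji}X_j,\qquad i=1,\dots,m .
\]
The coefficients $a_{ji}$ are real, the noises $Z_i$ are standard Gaussian, and user $i$ has the block power constraint $P_i$. We write $c_{ji}=a_{ji}^2$ for the cross gains and set $a_{ii}=c_{ii}=0$. Let $N_i=1+\sum_jc_{ji}P_j$ and $T_i=N_i+P_i$. Treating interference as noise (TIN) with full-power Gaussian codebooks gives the sum rate
\begin{equation}
R_{\rm TIN}=\frac12\sum_{i=1}^m\log\Big(1+\frac{P_i}{N_i}\Big).\label{eq:tin}
\end{equation}

For two users, the capacity region is known under strong interference \cite{HK,Sato} and to within a constant gap in general \cite{ETW}. Genie-aided bounds show that (\ref{eq:tin}) is the sum-rate capacity when the gains and powers are small \cite{SKC09,MK,AV}. The $m$-user condition of \cite[Theorem 4]{SKC08} requires, in particular, $\sum_jc_{ji}<1$ at every receiver. If all cross gains equal $c$ and all powers equal $P$, it reads
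\begin{equation}
4(m-1)c\,(1+Q)^2\le1,\qquad Q=(m-1)cP,\label{eq:old}
\end{equation}
where $Q$ is the total interference-to-noise ratio (INR). This is the two-user condition with all interferers merged into one. Annapureddy and Veeravalli \cite{AV} used a vector genie to obtain a larger threshold on $Q$ for three users than for two. This raises the question of how the threshold scales with $m$, but their bound is already hard to evaluate for four users \cite{Nam}. Other $m$-user outer bounds appear in \cite{Tuninetti,Nam}, and constant-gap results in \cite{GNAJ,OEN}. For finite alphabets and fixed $m$, Qu et al.\ \cite{Qu} recently used a genie to prove that TIN is optimal near regular interference-free channels. We know of no exact optimality result for TIN that allows the total cross gain at a receiver to grow with $m$.

A sum of many weak independent signals should be nearly Gaussian, and so should offer little structure to a receiver. Two difficulties arise in turning this into a converse. Codewords have unbounded dimension and are chosen by the code designer, so the usual central limit theorems do not apply. Moreover, an exact result tolerates no additive error. We deal with the first difficulty by showing that optimal inputs may be taken sub-Gaussian. We deal with the second by bounding the non-Gaussianity of the interference by a small \emph{multiple} of the non-Gaussianity of the inputs. Each user pays for the latter at its own receiver.

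Section II contains the outer bound and its proof. Section III derives closed-form sum-rate capacities. The examples of Section IV show that the cubic condition is sharp up to its logarithm, and Section V concludes.

\emph{Notation and standard facts:} Logarithms are natural. We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|V\|^2=\E|V|^2$. The relation $x\lesssim y$ means that $x\le Cy$ for an absolute constant $C$. Such constants never depend on $m$ or on the dimension $n$. For a centered random vector $V$, let $V^G$ be Gaussian with the same mean and covariance, and let
\[
\delta(V)=D(V\|V^G)=h(V^G)-h(V).
\]
This is the least divergence from $V$ to any Gaussian law. Let $Z$ be standard Gaussian, let $\rho=\nabla\log p_V(V)$ be the score of $V$, and let $\Wass$ be the quadratic Wasserstein distance. We use the logarithmic Sobolev inequality \cite{Gross} and Talagrand's inequality \cite{Talagrand}:
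\begin{equation}
D(V\|Z)\le\tfrac12\|\rho+V\|^2,\qquad \Wass(V,Z)^2\le2D(V\|Z).\label{eq:lsi}
\end{equation}
A centered $V$ is \emph{$\tau$-sub-Gaussian} if $\E e^{v\cdot V}\le e^{\tau|v|^2/2}$ for all $v$. This implies $\Cov V\preceq\tau\Id$, and by Jensen's inequality the property passes to conditional expectations of $V$. Applying the Donsker--Varadhan formula to linear functions, as in \cite{BG}, gives
\begin{equation}
\|\E[V|U]\|^2\le2\tau I(V;U)\quad\text{for every }U.\label{eq:sg}
\end{equation}

\section{An Outer Bound for Many Weak Links}

\subsection{General outer bound}

Let $K=(K_1,\dots,K_m)$ be positive semidefinite $n\times n$ matrices. Gaussian codebooks with these covariances, used with TIN, achieve the rates $r_i(K)/n$, where
\[
r_i(K)=\tfrac12\log\det(M_i+K_i)-\tfrac12\log\det M_i,\qquad M_i=\Id+\sum_jc_{ji}K_j .
\]
We call such a scheme \emph{Gaussian TIN}. It includes power control and time sharing. For weights $\mu_i>0$ and parameters $\tau_i>0$, define
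\begin{align*}
G_\mu(P)&=\sup\Big\{\frac1n\sum_i\mu_ir_i(K):\ n\ge1,\ \tr K_i\le nP_i\Big\},\\
\Gamma(\mu,\tau)&=\sup_{n,K}\ \frac1n\sum_i\mu_i\Big[r_i(K)-\frac{\tr K_i}{2\tau_i}\Big].
\end{align*}
Thus $1/(2\tau_i)$ is the price of user $i$'s power. Finally, define the increasing function
\[
w(\theta)=\theta^{3/2}\log(e+1/\theta),\qquad w(0)=0 .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Suppose that
\begin{equation}
\sum_jw(c_{ji}\tau_j)\le\kappa\ \ \text{for all }i,\qquad
\sum_i\mu_iw(c_{ji}\tau_j)\le\kappa\mu_j\ \ \text{for all }j.\label{eq:cubic}
\end{equation}
Then every achievable rate vector satisfies
\begin{equation}
\sum_i\mu_iR_i\le\Gamma(\mu,\tau)+\sum_i\frac{\mu_iP_i}{2\tau_i}.\label{eq:outer}
\end{equation}
If, in addition, $(\mu_i/2\tau_i)_{i}$ is a supergradient of $G_\mu$ at $P$, then the weighted sum-rate capacity equals $G_\mu(P)$.
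\end{theorem}

The proof uses two estimates, which are established in Sections II-B and II-C. For a centered $\xi$ with finite support in $\mathbb R^n$, and an independent standard Gaussian $Z$, put
\[
d(\xi)=\delta(\xi+\sqrt3\,Z).
\]
The first estimate describes what a non-Gaussian input costs at its own receiver.

\begin{lemma}\label{lem:own}
Let $X$ and $W$ be independent and centered, with covariances $K$ and $M\succ0$. Let $X$ have finite support, let $Y=X+W$, and let $\tau>0$. Put $\psi(K')=\frac12\log\det(M+K')-\tr K'/(2\tau)$. There is a matrix $0\preceq K'\preceq K$ such that
\[
\psi(K')-\psi(K)+\delta(Y)+\delta(W)\ge\tfrac16\,d(X/\sqrt\tau).
\]
\end{lemma}

The second limits what it can gain at the other receivers.

\begin{theorem}\label{thm:be}
Let $\xi_1,\dots,\xi_k$ be independent, centered, $1$-sub-Gaussian vectors with finite supports in $\mathbb R^n$. Let $Z$ be an independent standard Gaussian vector, and let $\theta_j=b_j^2\le1/672$. Then, for an absolute constant $C_0$,
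\begin{equation}
\delta\Big(Z+\sum_jb_j\xi_j\Big)\le C_0\Big[\sum_j\theta_j^2\,d(\xi_j)+\Big(\sum_jw(\theta_j)\sqrt{d(\xi_j)}\Big)^2\Big].\label{eq:be}
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa=\min\{672^{-3/2},1/(24C_0)\}$. For independent inputs in $\mathbb R^n$, let
\[
\Phi=\sum_i\mu_i\Big[I(X_i;Y_i)-\frac{\tr\Cov X_i}{2\tau_i}\Big].
\]
By Fano's inequality, (\ref{eq:outer}) follows if $\Phi\le n\Gamma(\mu,\tau)$ for all inputs with finite supports. Fix the supports. Then $\Phi$ is continuous on a product of simplices, and we may assume that the input laws maximize it. Translations do not change $\Phi$, so we may also assume that the inputs are centered.

We first show that $X_j$ is $\tau_j$-sub-Gaussian. Let $U$ be a binary variable generated from $X_j$ alone. Given $U$, the inputs remain independent and stay on the same finite sets. Conditioning on $U$ has three effects:
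\begin{itemize}
\item It does not decrease $I(X_i;Y_i)$ for $i\ne j$, because $U$ is independent of $X_i$.
\item It decreases $I(X_j;Y_j)$ by $I(U;Y_j)\le I(U;X_j)$.
\item It decreases $\tr\Cov X_j$ on average by $\|\E[X_j|U]\|^2$.
\end{itemize}
Maximality therefore gives $\|\E[X_j|U]\|^2\le2\tau_jI(U;X_j)$. Let $p$ be the law of $X_j$, let $\nu(x)\propto e^{v\cdot x}p(x)$, and let $\bar x$ be the mean of $\nu$. Choose $\Pr(U=1|X_j=x)=\epsilon\nu(x)/p(x)$. Then $\|\E[X_j|U]\|^2\ge\epsilon|\bar x|^2$ and $I(U;X_j)=\epsilon D(\nu\|p)+O(\epsilon^2)$. Letting $\epsilon\to0$ gives $|\bar x|^2\le2\tau_jD(\nu\|p)$, so
\[
\log\E e^{v\cdot X_j}=v\cdot\bar x-D(\nu\|p)\le v\cdot\bar x-\frac{|\bar x|^2}{2\tau_j}\le\frac{\tau_j|v|^2}2 .
\]

Now let $K_i=\Cov X_i$ and $d_i=d(X_i/\sqrt{\tau_i})$. We have
\begin{equation}
I(X_i;Y_i)=h(Y_i)-h(W_i)=r_i(K)+\delta(W_i)-\delta(Y_i).\label{eq:split}
\end{equation}
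Let $K_i'\preceq K_i$ be given by Lemma \ref{lem:own} for $X_i$, $W_i$ and $\tau_i$. Replacing every $K_j$ by $K_j'$ can only reduce the interference, so $r_i(K')\ge\frac12\log\det(M_i+K_i')-\frac12\log\det M_i$. Together with (\ref{eq:split}) and the lemma, this yields
\begin{equation}
\Phi\le\sum_i\mu_i\Big[r_i(K')-\frac{\tr K_i'}{2\tau_i}\Big]+\sum_i\mu_i\Big[2\delta(W_i)-\frac{d_i}6\Big].\label{eq:final}
\end{equation}
The first sum is at most $n\Gamma(\mu,\tau)$.

For the second sum, apply Theorem \ref{thm:be} to $W_i$ with $\xi_j=X_j/\sqrt{\tau_j}$ and $\theta_j=c_{ji}\tau_j\le\kappa^{2/3}\le1/672$. The inequality $\theta_j^2\le w(\theta_j)$, the Cauchy--Schwarz inequality and the first part of (\ref{eq:cubic}) give
\[
\delta(W_i)\le2C_0\sum_jw(c_{ji}\tau_j)\,d_j .
\]
By the second part of (\ref{eq:cubic}), $\sum_i2\mu_i\delta(W_i)\le4C_0\kappa\sum_j\mu_jd_j\le\frac16\sum_j\mu_jd_j$. The second sum in (\ref{eq:final}) is thus nonpositive, and (\ref{eq:outer}) follows.

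Finally, $\Gamma(\mu,\tau)\le\sup_{P'}[G_\mu(P')-\sum_i\mu_iP_i'/(2\tau_i)]$. Under the supergradient condition this supremum is attained at $P'=P$. The right side of (\ref{eq:outer}) is then at most $G_\mu(P)$, which is achievable.
\end{proof}

Remark 1: Condition (\ref{eq:cubic}) assumes no symmetry, topology or sign pattern. Suppose that the $\tau_j$ and the ratios $\mu_i/\mu_j$ stay bounded. Then it holds for all large $m$ whenever $\max c_{ji}=o((m\log m)^{-2/3})$. The total cross gain $\sum_jc_{ji}$ may grow almost as fast as $m^{1/3}$.

Remark 2: Where Theorem \ref{thm:main} is tight, rate splitting, interference decoding and lattice alignment give no gain at all. What remains is an optimization over covariance matrices. Section III solves it in closed form for two classes of channels.

Remark 3: Rates in the entropic central limit theorem are known in fixed dimension \cite{BCG} and under a Poincar\'e inequality \cite{JB}, and smoothed sums are studied in \cite{BM}. The proof above needs two further features of (\ref{eq:be}): the constant is independent of $n$, and the bound is homogeneous in the quantities $d(\xi_j)$.

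\subsection{The cost at the intended receiver}

We pass from entropy to Wasserstein distance and back. Polyanskiy and Wu \cite{PW} used this route to find the corner points of the two-user region.

\begin{proof}[Proof of Lemma \ref{lem:own}]
Let $\Sigma=M+K$, $A=K^{1/2}/\sqrt\tau$ and $H=\sqrt2\,\Sigma^{-1/2}K^{1/2}$. Let $\Delta$ be the positive part of the symmetric matrix $A^TA-H^TH$, and let $\Pi$ be the orthogonal projection onto the range of $\Delta$. Set $K'=K^{1/2}(\Id-\Pi/2)K^{1/2}$. Since $M+K'\succeq\Sigma/2$, concavity of $\log\det$ gives
\[
\tfrac12\log\det\Sigma-\tfrac12\log\det(M+K')\le\tr\big(\Sigma^{-1}(K-K')\big)=\tfrac14\tr(\Pi H^TH).
\]
Also $\tr(K-K')/(2\tau)=\frac14\tr(\Pi A^TA)$. Hence
\begin{equation}
\psi(K')-\psi(K)\ge\tfrac14\tr\Delta.\label{eq:gain}
\end{equation}

Since $A^TA\preceq H^TH+\Delta$, the map $(Hx,\Delta^{1/2}x)\mapsto Ax$ is a well-defined linear contraction. So $A=L_1H+L_2\Delta^{1/2}$ for matrices $L_1,L_2$ of operator norm at most one. Write $X=K^{1/2}\zeta$ with $\zeta$ centered and $\Cov\zeta\preceq\Id$. With $\xi=X/\sqrt\tau$ and $L=\sqrt2L_1\Sigma^{-1/2}$, we obtain
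\[
\|\xi-LX\|^2=\|L_2\Delta^{1/2}\zeta\|^2\le\tr\Delta,\qquad LML^T\preceq L\Sigma L^T\preceq2\Id .
\]
Talagrand's inequality, applied to $M^{-1/2}W$ and $\Sigma^{-1/2}Y$, now gives $\Wass(LW,LW^G)\le2\sqrt{\delta(W)}$ and $\Wass(LY,LY^G)\le2\sqrt{\delta(Y)}$. Take $W^G$ independent of $X$. The triangle inequality through $LX+LW^G$ and $LX+LW$ yields
\[
\Wass(\xi+LW^G,LY^G)^2\le\big(\sqrt{\tr\Delta}+2\sqrt{\delta(W)}+2\sqrt{\delta(Y)}\big)^2\le12\big(\tfrac14\tr\Delta+\delta(W)+\delta(Y)\big).
\]
Add to both vectors an independent Gaussian with covariance $2\Id-LML^T$, which does not increase $\Wass$. Then add an independent standard Gaussian $Z$. Joint convexity of the divergence gives $D(V+Z\|V'+Z)\le\frac12\Wass(V,V')^2$ for any $V,V'$. The first vector now has the law of $\xi+\sqrt3Z$, and the second is Gaussian. Hence $d(\xi)\le6(\frac14\tr\Delta+\delta(W)+\delta(Y))$, and (\ref{eq:gain}) completes the proof.
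\end{proof}

\subsection{The gain at the other receivers}

In the next three lemmas, $\xi$ is centered and $1$-sub-Gaussian, with finite support and covariance $K\preceq\Id$. Let $(B_s)$ be an independent standard Brownian motion in $\mathbb R^n$, and put
\[
V_s=\xi+B_s,\qquad\gamma_s=\mathcal N(0,K+s\Id),\qquad d=d(\xi)=\delta(V_3).
\]
We use two classical facts.

First, let $\zeta$ have finite support and be independent of $B$. By de Bruijn's identity, $-\frac{d}{ds}D(\zeta+B_s\|\gamma_s)$ is half the Fisher information of $\zeta+B_s$ relative to $\gamma_s$. By (\ref{eq:lsi}) and $K\preceq\Id$, this is at least $D(\zeta+B_s\|\gamma_s)/(1+s)$. Therefore
\begin{equation}
D(\zeta+B_s\|\gamma_s)\le\frac{1+\sigma}{1+s}\,D(\zeta+B_\sigma\|\gamma_\sigma),\qquad0<\sigma\le s.\label{eq:contract}
\end{equation}

Second, let $g=g(\xi,B_s)$ be a square-integrable vector with $\E[g|\xi]=0$, and let $t\ge s$. For each value of $\xi$, expand $g$ in Hermite polynomials of $B_s/\sqrt s$. Conditioning on $(\xi,B_t)$ preserves the degree $q$ of each component and multiplies its norm by $(s/t)^{q/2}$. There is no component of degree zero. So, for some matrix-valued function $F$,
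\begin{equation}
\E[g|\xi,B_t]=F(\xi)B_t+g',\qquad\|F(\xi)B_t\|\le\sqrt{s/t}\,\|g\|,\qquad\|g'\|\le(s/t)\|g\|.\label{eq:hermite}
\end{equation}

This controls every function of $(\xi,B_s)$ except those of $\xi$ alone. They correspond to parts of a codeword that a receiver might decode. The next lemma shows that they are also damped if they are sub-Gaussian.

\begin{lemma}\label{lem:decode}
Let $f=f(\xi)\in\mathbb R^n$ be centered and $2$-sub-Gaussian. For $1\le\sigma\le s$,
\[
\|\E[f|V_s]\|^2\le\frac{6\sigma}s\big(\|f\|^2+2\delta(V_\sigma)\big).
\]
\end{lemma}

\begin{proof}
Let $U=f+Z'$, where $Z'$ is standard Gaussian and independent of $(\xi,B)$. Then $U$ is $3$-sub-Gaussian and $\E[U|V_s]=\E[f|V_s]$. By (\ref{eq:sg}), $\|\E[f|V_s]\|^2\le6I(U;V_s)$. Apply (\ref{eq:contract}) to the conditional law of $\xi$ given $U$, and average over $U$:
\[
I(U;V_s)+\delta(V_s)\le\frac{1+\sigma}{1+s}\big[I(U;V_\sigma)+\delta(V_\sigma)\big].
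\]
It remains to use $I(U;V_\sigma)\le I(U;\xi)\le\frac12\|f\|^2$ and $(1+\sigma)/(1+s)\le2\sigma/s$.
\end{proof}

Define $S_s=\E[\xi-KB_s/s\,|\,V_s]$. This vector is centered and $2$-sub-Gaussian for $s\ge1$. For $t\ge s$, the variables $(\xi,B_s)-V_s-V_t$ form a Markov chain, and $\E[B_s/s|\xi,B_t]=B_t/t$. Hence
\begin{equation}
S_t=\E[S_s|V_t],\qquad t\ge s.\label{eq:mart}
\end{equation}

\begin{lemma}\label{lem:decay}
We have $\|S_7\|^2\le16d$, and $\delta(V_t)\lesssim d/t^2$ for $t\ge7$.
\end{lemma}

\begin{proof}
The score of $V_s$ is $\rho_s=-\E[B_s|V_s]/s$, so $S_s=V_s+(K+s\Id)\rho_s$. De Bruijn's identity becomes
\begin{equation}
-\frac{d}{ds}\delta(V_s)=\tfrac12\|(K+s\Id)^{-1}S_s\|^2.\label{eq:debruijn}
\end{equation}
By (\ref{eq:mart}), $\|S_s\|$ is nonincreasing. Thus $d\ge\frac12\|S_7\|^2\int_3^7(1+s)^{-2}ds=\|S_7\|^2/16$.

Let $f_0=\E[S_7|\xi]$. For $t\ge7$ we have $S_t=\E[f_0|V_t]+\E[S_7-f_0|V_t]$. Bound the first term by Lemma \ref{lem:decode} with $\sigma=3$, and the second by (\ref{eq:hermite}) with $s=7$. This gives $\|S_t\|^2\lesssim d/t$. By (\ref{eq:contract}), $\delta(V_s)\to0$ as $s\to\infty$. Integrating (\ref{eq:debruijn}) therefore gives $\delta(V_t)\lesssim d\int_t^\infty s^{-3}ds$.
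\end{proof}

We now repeat this decomposition at dyadic noise levels.

\begin{lemma}\label{lem:expand}
For $t\ge672$ there are a constant matrix $A$, a matrix $F(\xi)$ with $\E F(\xi)=0$, and a vector $\varepsilon=\varepsilon(\xi,B_t)$ such that
\[
\E[\xi|V_t]=\E\big[AB_t+F(\xi)B_t+\varepsilon\,\big|\,V_t\big],\qquad
\|F(\xi)\|\lesssim\frac{\sqrt d}t,\qquad\|\varepsilon\|\lesssim\frac{\sqrt d\,\log t}t .
\]
\end{lemma}

\begin{proof}
Let $s_k=672\cdot2^k$. Starting from $f_0=\E[S_7|\xi]$, define
\[
\hat f_k=\E[f_k|V_{s_k}],\qquad f_{k+1}=\E[\hat f_k|\xi].
\]
All these vectors are centered and $2$-sub-Gaussian. Lemma \ref{lem:decode} with $\sigma=s_k/96\ge7$, followed by Lemma \ref{lem:decay}, gives
\[
\|f_{k+1}\|\le\|\hat f_k\|\le\tfrac14\|f_k\|+C\sqrt d/s_k
\]
for an absolute constant $C$. Hence $s_k\|\hat f_k\|\le\frac12s_{k-1}\|\hat f_{k-1}\|+C\sqrt d$ for $k\ge1$. Since $\|\hat f_0\|\le4\sqrt d$, we conclude that
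\begin{equation}
\|f_{k+1}\|\le\|\hat f_k\|\lesssim\sqrt d/s_k\quad\text{for all }k\ge0.\label{eq:fk}
\end{equation}

Let $\ell$ be the number of indices $k\ge0$ with $s_k\le t$. Then $1\le\ell\lesssim\log t$ and $s_{\ell-1}>t/2$. For $k<\ell$, the Markov chain $\xi-V_{s_k}-V_t$ gives $\E[f_k|V_t]=\E[\hat f_k|V_t]$. Using (\ref{eq:mart}) and telescoping,
\[
\E[\xi|V_t]=\E\Big[\frac{KB_t}t+(S_7-f_0)+\sum_{k<\ell}(\hat f_k-f_{k+1})+f_\ell\,\Big|\,V_t\Big].
\]
Each of the $\ell+1$ differences in parentheses is a function of $(\xi,B_s)$, with $s=7$ or $s=s_k$. It has conditional mean zero given $\xi$, and norm $\lesssim\sqrt d/s$. We may replace it by its conditional expectation given $(\xi,B_t)$ and apply (\ref{eq:hermite}).

The linear parts add up to $\tilde F(\xi)B_t$, where
\[
\sqrt t\,\|\tilde F(\xi)\|=\|\tilde F(\xi)B_t\|\lesssim\sum_{s\in\{7,s_0,s_1,\dots\}}\sqrt{\frac st}\,\frac{\sqrt d}s\lesssim\sqrt{\frac dt}.
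\]
Each of the $\ell+1$ remainders has norm $\lesssim\sqrt d/t$, and so does $f_\ell$ by (\ref{eq:fk}). Let $\varepsilon$ be the sum of the remainders and $f_\ell$. Take $F=\tilde F-\E\tilde F$ and $A=K/t+\E\tilde F$.
\end{proof}

In the sum of many inputs, the terms with constant matrices will vanish, and the terms $F(\xi)$ will add orthogonally. The matrix $F$ plays the role of the fluctuation of a Stein kernel \cite{LNP}.

\begin{proof}[Proof of Theorem \ref{thm:be}]
Discard the indices with $b_j=0$. Let $W=Z+\sum_jb_j\xi_j$ have covariance $M$, score $\rho=-\E[Z|W]$, and Fisher matrix $J=\E\rho\rho^T$. Then $M^{-1}\preceq J\preceq\Id$. Put $\iota=\tr(JM)-n$. The logarithmic Sobolev inequality for $M^{-1/2}W$ gives $\delta(W)\le\iota/2$.

Consider $\varphi=\rho+JW$, which is a function of $W$. From $\E\rho W^T=-\Id$, $\E\rho Z^T=-J$ and $\E WZ^T=\Id$, we obtain
\begin{equation}
\E\varphi Z^T=0,\qquad\E[W\cdot\varphi]=\iota,\qquad\|\varphi\|^2\le\|J^{-1/2}\varphi\|^2=\iota.\label{eq:phi}
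\end{equation}

Apply Lemma \ref{lem:expand} to $\xi_j$ with $t=1/\theta_j$, and with $Z/b_j$ in the role of $B_t$. The vector $W$ is a function of $\xi_j+Z/b_j$ and of the other summands, and those summands are independent of $(\xi_j,Z)$. Therefore
\[
b_j\E[\xi_j\cdot\varphi]=\E\big[(A_jZ+F_j(\xi_j)Z+b_j\varepsilon_j)\cdot\varphi\big].
\]
By (\ref{eq:phi}), both $Z$ and $A_jZ$ are orthogonal to $\varphi$. Summing over $j$ gives
\[
\iota=\E\Big[\Big(\sum_jF_j(\xi_j)Z+\sum_jb_j\varepsilon_j\Big)\cdot\varphi\Big]\le\sqrt\iota\,\Big(\Big\|\sum_jF_j(\xi_j)Z\Big\|+\sum_j|b_j|\,\|\varepsilon_j\|\Big).
\]
The matrices $F_j(\xi_j)$ are centered, and they are independent of each other and of $Z$. So
\[
\Big\|\sum_jF_j(\xi_j)Z\Big\|^2=\sum_j\|F_j(\xi_j)\|^2\lesssim\sum_j\theta_j^2d(\xi_j).
\]
Also $|b_j|\,\|\varepsilon_j\|\lesssim w(\theta_j)\sqrt{d(\xi_j)}$. This proves (\ref{eq:be}).
\end{proof}

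\section{Sum-rate Capacity under the Cubic Condition}

From now on $\mu_i=1$ for all $i$. For fixed $n$, write
\[
\mathcal L(K)=\sum_i\Big[r_i(K)-\frac{\tr K_i}{2\tau_i}\Big].
\]
Suppose that $K_i=P_i\Id$ maximizes $\mathcal L$ for every $n$. Then $R_{\rm TIN}$ is the best Gaussian TIN sum rate, and it equals the right side of (\ref{eq:outer}).

The function $\mathcal L$ attains its maximum, because $r_i$ grows only logarithmically. If all $\tau_j\ge1$, every maximizer satisfies
\begin{equation}
0\preceq K_j\preceq(\tau_j-1)\Id,\qquad j=1,\dots,m.\label{eq:box}
\end{equation}
To see this, let $v$ be a unit eigenvector of $K_j$ with eigenvalue $k>\tau_j-1$. Then $v^T(M_j+K_j)^{-1}v\le1/(1+k)<1/\tau_j$. Subtracting a small multiple of $vv^T$ from $K_j$ increases the $j$th term of $\mathcal L$ and decreases no other term.

\subsection{Symmetric channels}

\begin{theorem}\label{thm:sym}
Let $a_{ji}=\pm\sqrt c$ for all $i\ne j$, with arbitrary signs, and let $P_i=P$. Put $Q=(m-1)cP$ and $\tau=(1+Q)(1+Q+P)$. If $(m-1)w(c\tau)\le\kappa$, then the sum-rate capacity is
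\[
C_{\rm sum}=\frac m2\log\Big(1+\frac P{1+Q}\Big).
\]
In particular, this holds whenever
\begin{equation}
(1+Q)^2\Big(c+\frac1{m-1}\Big)\le\frac{\kappa'}{(m\log m)^{2/3}},\label{eq:new}
\end{equation}
where $\kappa'>0$ is an absolute constant.
\end{theorem}

\begin{proof}
Take $\tau_j=\tau$. Then (\ref{eq:cubic}) holds, and $2c\tau\le1$. We show that the inequality $2c\tau\le1$ alone implies that $K_i=P\Id$ maximizes $\mathcal L$.

Let $K$ be a maximizer, let $M=\Id+c\sum_jK_j$, and let $H_i=M^{-1/2}K_iM^{-1/2}$. By (\ref{eq:box}), the spectrum of $H_i$ lies in $[0,\tau-1]$. We have
\[
2r_i(K)=\tr f(H_i),\qquad f(x)=\log(1+(1-c)x)-\log(1-cx).
\]
Here $f''(x)\le0$ whenever $x\ge0$ and $2c+2c(1-c)x\le1$, and hence on $[0,\tau-1]$. The trace of a concave function is concave. Replacing every $K_i$ by the average $\bar K$ leaves $M$ unchanged, so it does not decrease $\mathcal L$. Each eigenvalue $k$ of $\bar K$ then contributes
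\[
\frac m2\Big[\log\Big(1+\frac k{1+(m-1)ck}\Big)-\frac k\tau\Big].
\]
The derivative of the logarithm is $1/[(1+(m-1)ck)(1+(m-1)ck+k)]$. It is decreasing, and it equals $1/\tau$ at $k=P$. Thus $k=P$ is optimal, and Theorem \ref{thm:main} gives the capacity.

For the last claim, note that $c\tau\le(1+Q)^2(c+1/(m-1))$. Also, $m\,w(\kappa'(m\log m)^{-2/3})\to0$ as $\kappa'\to0$, uniformly in $m\ge2$.
\end{proof}

Remark 4: Fix \emph{any} signal-to-noise ratio $P$ and \emph{any} total INR $Q$. Then (\ref{eq:new}) holds for all large $m$. Interference of any strength therefore becomes noisy once it is divided among sufficiently many users.

Remark 5: For fixed $Q$, condition (\ref{eq:old}) allows $c$ of order $1/m$, while (\ref{eq:new}) allows order $(m\log m)^{-2/3}$. For fixed $P$, condition (\ref{eq:old}) says $Q(1+Q)^2\le P/4$ for every $m$, while (\ref{eq:new}) allows $Q$ of order $m^{1/9}(\log m)^{-2/9}$. The total INR threshold studied in \cite{AV} thus grows at least as a power of the number of users.

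\subsection{Asymmetric channels}

Let $\mathbf C$ be the matrix with entry $c_{ji}$ in row $j$ and column $i$.

\begin{theorem}\label{thm:asym}
Suppose that the numbers
\[
\frac1{\tau_j}=\frac1{T_j}-\sum_ic_{ji}\Big(\frac1{N_i}-\frac1{T_i}\Big)
\]
are positive and that (\ref{eq:cubic}) holds with unit weights. Let $\Lambda$ be diagonal with entries $\lambda_i=\tau_i+\sum_jc_{ji}(\tau_j-1)$. If
\begin{equation}
(\Id+\mathbf C)\Lambda^{-2}(\Id+\mathbf C)^T\succeq\mathbf C\mathbf C^T,\label{eq:psd}
\end{equation}
then the sum-rate capacity is $R_{\rm TIN}$.
\end{theorem}

\begin{proof}
On the convex set (\ref{eq:box}) we have $M_i\succeq\Id$ and $M_i+K_i\preceq\lambda_i\Id$. Take symmetric directions $H_j$, and put $E_i=\sum_jc_{ji}H_j$. The second derivative of $2\mathcal L$ in these directions is at most
\[
\sum_i\big(|E_i|^2-\lambda_i^{-2}|H_i+E_i|^2\big).
\]
This is nonpositive by (\ref{eq:psd}), applied to each matrix entry separately. So $\mathcal L$ is concave on (\ref{eq:box}). The point $K_j=P_j\Id$ lies in this set, because $\tau_j\ge T_j\ge1+P_j$. The gradient of $\mathcal L$ vanishes there by the choice of $\tau_j$. It is therefore a global maximizer, and Theorem \ref{thm:main} applies.
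\end{proof}

At low power this gives a criterion that is both necessary and sufficient, apart from its boundary case.

\begin{corollary}\label{cor:low}
Suppose that all row and column sums of the matrix $(w(c_{ji}))$ are less than $\kappa$. If $\Id+\mathbf C+\mathbf C^T$ is positive definite, then $C_{\rm sum}=R_{\rm TIN}$ for all sufficiently small powers. If it has a negative eigenvalue, then $C_{\rm sum}>R_{\rm TIN}$ for all sufficiently small positive powers.
\end{corollary}

\begin{proof}
As the powers tend to zero, $\tau_j\to1$, and the difference of the two sides of (\ref{eq:psd}) tends to $\Id+\mathbf C+\mathbf C^T$. This proves the first claim. The Hessian of $R_{\rm TIN}$ in the powers tends to $-\frac12(\Id+\mathbf C+\mathbf C^T)$. If $v$ is an eigenvector of $\Id+\mathbf C+\mathbf C^T$ with negative eigenvalue, then time sharing between the power vectors $P\pm\epsilon v$ improves on $R_{\rm TIN}$ for small $\epsilon$.
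\end{proof}

\section{Examples}

We now show that the cubes in (\ref{eq:cubic}) are needed. The tool is the Hermite perturbation of Abbe and Zheng \cite{AZ}, who applied it to two users; see also \cite{Liu}.

\begin{lemma}\label{lem:skew}
Let all $P_j>0$. For $x\in\mathbb R^m$ put $y_i=\sum_ja_{ji}^3x_j$. If some $x$ satisfies
\begin{equation}
\sum_i\frac{(x_i+y_i)^2}{T_i^3}<\sum_i\frac{y_i^2}{N_i^3},\label{eq:skew}
\end{equation}
then $C_{\rm sum}>R_{\rm TIN}$.
\end{lemma}

\begin{proof}
Let $Z$ be a scalar standard Gaussian, and let $u$ be a bounded odd function with $\E[Zu(Z)]=0$. Put $u_j(z)=x_jP_j^{-3/2}u(z/\sqrt{P_j})$. For small $\epsilon$, give $X_j$ the density $1+\epsilon u_j$ with respect to $\mathcal N(0,P_j)$. Its mean and variance are unchanged. The density of $Y_i$ relative to $\mathcal N(0,T_i)$ is $1+\epsilon\sum_j\E[u_j(X_j)|Y_i]+O(\epsilon^2)$ uniformly, where expectations refer to the Gaussian inputs. The analogous statement holds for $W_i$. By (\ref{eq:split}), TIN with these inputs achieves
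\[
R_{\rm TIN}+\frac{\epsilon^2}2\sum_i\Big(\Big\|\sum_j\E[u_j(X_j)|W_i]\Big\|^2-\Big\|\sum_j\E[u_j(X_j)|Y_i]\Big\|^2\Big)+O(\epsilon^3).
\]
The sum over $i$ is continuous in $u$ for the Gaussian $L^2$ norm. Let $H_3(z)=(z^3-3z)/\sqrt6$. For standard jointly Gaussian $Z,Z'$ with correlation $r$, we have $\E[H_3(Z)|Z']=r^3H_3(Z')$. So at $u=H_3$ the sum equals the right side of (\ref{eq:skew}) minus the left side, and it is positive. Finally, $H_3$ is an $L^2$ limit of admissible functions $u$: truncate it and subtract a small multiple of the sign function.
\end{proof}

\emph{Example 1:} Let $a_{ji}=-\sqrt c$ for $i\ne j$, let $P_i=P$, and suppose that $b=(m-1)c^{3/2}\ge\frac12$. With $x_j=1$ we get $y_i=-b$ and $(1-b)^2\le b^2$. Since $T_i>N_i$, (\ref{eq:skew}) holds. Thus $C_{\rm sum}>R_{\rm TIN}$ for every $P>0$.

Now fix $Q>0$ and let $c=m^{-\alpha}$ with $\alpha>0$. By Theorem \ref{thm:sym} and this example,
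\[
C_{\rm sum}=R_{\rm TIN}\ \text{ for all sign patterns and all large }m\quad\Longleftrightarrow\quad\alpha>\tfrac23 .
\]
Condition (\ref{eq:old}) covers only $\alpha>1$. At $\alpha=\frac23$ we have $2c\tau\le1$ for large $m$. By the proof of Theorem \ref{thm:sym}, the right side of (\ref{eq:outer}) is then $R_{\rm TIN}$, so (\ref{eq:outer}) fails. Yet $(m-1)(c\tau)^{3/2}$ stays bounded. Hence Theorem \ref{thm:main} becomes false if $w(\theta)$ is replaced by any function that is $o(\theta^{3/2})$ as $\theta\to0$.

\emph{Example 2:} The same obstruction occurs with nonnegative coefficients, which is the model of \cite{SKC08}. Let $m$ be a large multiple of $6$, let $a=(62/m)^{1/3}$, and let $a_{ji}=a|\cos(\pi(i-j)/6)|$ for $i\ne j$. The kernel $\cos^2(\pi(i-j)/6)$ is positive semidefinite, so $\Id+\mathbf C+\mathbf C^T\succeq(1-2a^2)\Id\succ0$. By the proofs of Theorem \ref{thm:asym} and Corollary \ref{cor:low}, $R_{\rm TIN}$ is the best Gaussian TIN sum rate at small powers. On the other hand, $x_j=(-1)^j$ gives $y_i=-bx_i$ with
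\[
b=a^3\Big(1+\frac{(3\sqrt3-5)m}{24}\Big)>\frac12 .
\]
So (\ref{eq:skew}) holds, and non-Gaussian inputs beat every Gaussian TIN scheme, although $\sum_ja_{ji}^3\le62$.

\section{Conclusions and extensions}

Gaussian codebooks with single-user detection are exactly optimal under the cubic condition (\ref{eq:cubic}), however large the total cross gain. For bounded $\tau_j$, the order of this condition is the best possible up to a logarithm. It yields closed-form sum-rate capacities for the channels of Theorems \ref{thm:sym} and \ref{thm:asym}.

The results have limits. We have not optimized $\kappa$, and the value given by the proof is small, so the improvement over (\ref{eq:old}) appears only for large $m$. For few users, or when the signal is much stronger than the interference, the genie-aided conditions of \cite{SKC08,AV} cover channels that ours does not. In particular, we make no new claim about the two-user capacity region.

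Three questions remain open. The first is whether the logarithm in $w$ can be removed. The second is the growth of the total INR threshold at fixed $P$: for the channel of Example 1, our results place its exponent between $1/9$ and $1/3$. The third is whether the symmetric channel with all coefficients positive tolerates cross gains beyond $m^{-2/3}$.

\end{document}
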